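# The first-order logic of interactive Turing reduction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Japaridze conjectured that Heyting's predicate calculus is complete for the semantics of computability logic, in which implication is interactive reduction. We refute the conjecture and determine, for every set of operators containing implication, whether it holds for that fragment. Beyond the known propositional cases, it holds exactly when both disjunction and the existential quantifier are absent. In every other case, true second-order arithmetic reduces to the set of valid sentences, so that no effective axiomatization exists.

## 1 Introduction

Computability logic (CL) gives an exact form to Kolmogorov's idea that intuitionistic logic is about problems. A formula denotes a game between a machine and its environment. It is valid if, however its atoms are interpreted, some machine wins that game. Implication becomes the reduction $\circ\!\!-$, an interactive form of Turing reduction, and the other connectives and the quantifiers become choice operations. Japaridze conjectured ([2], Conjecture 25.8) that the valid formulas of this language are exactly the theorems of Heyting's predicate calculus **INT**.

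He proved soundness in [4]. He established completeness for the implicative fragment in [3], both for $\circ\!\!-$ and for its parallel variant $\succ\!\!-$. In [5] he proved it for the whole propositional language, with the absurd read as a problem $\$$ of universal strength. Mezhirov and Vereshchagin [10] gave a shorter proof for the positive propositional fragment. When the absurd is read as $\bot$ instead, the propositional calculus is known to be incomplete (see [9]), but that is not the reading of the conjecture. To our knowledge, the predicate level has remained open.

We show that completeness extends to the language of implication, conjunction, the universal quantifier and $\$$, and to no other fragment with quantifiers. Here is a small instance of the failure, with $\supset$ standing for $\circ\!\!-$ and associated to the right:

$$\sqcap x(P(x)\sqcup Q)\supset(\sqcap xP(x)\supset A\sqcup B)\supset\Big(Q\sqcup(\sqcap xP(x)\supset A)\sqcup(\sqcap xP(x)\supset B)\Big).\tag{1}$$

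This is not a theorem of **INT**. For a Kripke countermodel, take a root with a single element, which satisfies $P$, and give it three successors. One adds only $A$, one adds only $B$, and one adds $Q$ together with a new element not satisfying $P$.

Yet a machine wins (1). It feeds the second hypothesis from the first. If $Q$ never appears, the environment must eventually choose between $A$ and $B$. It has to do so at a finite time, and the machine can then change its supplier of $\sqcap xP(x)$. Example 6.3 gives the details.

The same device, nested, lets the machine make the environment respond to arbitrary sets of numbers. This yields a reduction from second-order arithmetic that uses no absurd at all.

Several ideas are borrowed. The chains of Sections 5 and 7, the division of plays into short and long, and Lemma 4.1 adapt the method of [3]. Atoms whose plays identify their own copies appear in [8]. Exploiting a forced answer is also what validates the example with $\bot$ in [9]. The recursion of Section 7.3 is in the spirit of Spector's bar recursion [12]. The nearest analogue of our negative result is Plisko's theorem [11] that the predicate logic of realizability is not arithmetical.

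We do not determine the exact degree of the unaxiomatizable fragments. Nor do we extend the additional clause of [3] that bounds the complexity of counterinterpretations.

The reader is assumed to know the basic notions of CL from [6]: static games, the machine models HPM and EPM, interpretations, and validity and uniform validity.

## 2 Copies and boxes

The universe is $\mathbb N=\{1,2,\dots\}$. We write $!$ for branching recurrence, so that $E\circ\!\!-F$ is $!E\to F$. The game $E\succ\!\!-F$ is defined in the same way from parallel recurrence.

We use the version of $!$ from [7], proved there to be equivalent to the original one. The **threads** of $!E$ are the infinite bitstrings. A move $w.\alpha$, with $w$ finite, makes the move $\alpha$ in all threads extending $w$. Player $\top$ wins iff it wins $E$ in every thread. The threads of a parallel recurrence are its conjuncts, indexed by $\mathbb N$.

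A **copy** of an occurrence of a subformula is given by an **address**, which lists one thread for each recurrence above the occurrence. A copy is **reached** once all choices above it have been made in its favor. It then stands for a sentence. The machine plays as $\top$ in positive copies, and the environment does so in negative ones.

Given a run and an interpretation, a reached copy is **true** if the player acting as $\top$ in it wins it. Thus $\to$ behaves classically, and a recurrence is true iff all its threads are. A resolved choice has the value of the chosen component. An unresolved $\sqcap$ is true, and an unresolved $\sqcup$ is false.

A **box of depth $d$** consists of the copies of one occurrence whose addresses have prescribed first $d$ bits in each coordinate. At any moment, if $d$ is large enough, all copies in a box of depth $d$ have the same history. A single move can then act on the whole box.

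We rely on the following facts.

- **INT** is sound for $\circ\!\!-$, and a uniform solution can be computed from a proof [4]. The same holds for affine logic with either recurrence ([6], Section 11).
- Validity and uniform validity are preserved by modus ponens and by prefixing a recurrence ([6], Sections 10 and 13).
- A uniformly valid implication can be applied to a subformula according to its polarity ([3], Lemma 2.1).

We disregard illegal moves, since the first player to make one loses.

## 3 Intuitionistic logic

### 3.1 Syntax

A **signature** is a subset of $\{\supset,\sqcap,\sqcup,\sqcap x,\sqcup x,\$\}$ containing $\supset$. Its members are read in **INT** as implication, conjunction, disjunction, the two quantifiers and the absurd. Sentences are built from general predicate letters, variables and constants, without equality. Unless stated otherwise, $\supset$ means $\circ\!\!-$. The atom $\$$ is interpreted as the infinite $\sqcap$-conjunction of an arbitrary base game and all closed nonlogical atoms [4].

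Call a signature **wild** if it contains $\sqcup x$, or contains both $\sqcup$ and $\sqcap x$. Otherwise call it **tame**.

### 3.2 Main theorem

**Theorem 3.1** *Let $\Sigma$ be a signature.*

*(a) If $\Sigma$ is tame, then a $\Sigma$-sentence is provable in* **INT** *iff it is valid iff it is uniformly valid, and a uniform solution can be computed from a proof. If $\Sigma\subseteq\{\supset,\sqcap,\sqcap x,\$\}$, the same holds with $\supset$ read as $\succ\!\!-$.*

*(b) If $\Sigma$ is wild, there is an algorithm converting each sentence $\varphi$ of second-order arithmetic into a $\Sigma$-sentence that is uniformly valid if $\varphi$ is true, and not valid if $\varphi$ is false.*

By Tarski's theorem, in case (b) neither the valid nor the uniformly valid sentences form a set definable in second-order arithmetic. In particular, no recursive calculus axiomatizes them, even with an $\omega$-rule.

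**Proof.** Soundness for $\circ\!\!-$ is [4]. For $\succ\!\!-$, Girard's translation [1] turns proofs in $\supset,\sqcap,\sqcap x$ into affine proofs. The axioms for $\$$ reduce, by induction on formulas, to sentences $\sqcap\vec x(\$\supset P(\vec x))$. These are uniformly valid by the definition of $\$$.

A tame signature is contained in $\{\supset,\sqcap,\sqcup,\$\}$ or in $\{\supset,\sqcap,\sqcap x,\$\}$. In the first case completeness is the theorem of [5], with closed atoms treated as propositional letters. The second case is proved in Section 5. Clause (b) is proved in Sections 6–8. □

## 4 From non-uniform-validity to non-validity

An interpretation is **perfect** if the game assigned to a letter depends only on its arguments.

**Lemma 4.1** *Suppose that for every HPM $\mathcal H$ and valuation $e$ there are a perfect interpretation $\dagger$ and a play of $\mathcal H$ on $e$ in which it loses $F^\dagger$. Then the sentence $F$ is not valid.*

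**Proof.** List the HPMs as $\mathcal H_1,\mathcal H_2,\dots$, and take a variable $z$ not occurring in $F$. Let $e_c$ send $z$ to $c$ and all other variables to $1$. Let $\dagger_c$ be the interpretation supplied for $\mathcal H_c$ and $e_c$. Define $*$ to agree with $\dagger_c$ at the valuations sending $z$ to $c$. Then $e_c[F^*]=F^{\dagger_c}$, so $\mathcal H_c$ does not win $F^*$. □

Accordingly, our counterstrategies fix the legal moves of the atoms in advance, and choose their winning conditions after the play. They work in rounds, making finitely many moves after each step of the HPM. They need not be computable.

## 5 Completeness without disjunctive operators

Let $F$ be an unprovable sentence of $\{\supset,\sqcap,\sqcap x,\$\}$. We treat both readings of $\supset$ together. Fix a nullary letter $B$ not occurring in $F$.

### 5.1 Resolutions

A **resolution** of a sentence is a pair $(\Delta;A)$, consisting of a list of sentences and a closed nonlogical atom, called the **head**. Resolutions are defined recursively.

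- A nonlogical atom $A$ has the resolution $(\varnothing;A)$, and $\$$ has all resolutions of this form.
- $E\supset E'$ has the resolutions $(E,\Delta;A)$, where $(\Delta;A)$ is a resolution of $E'$.
- $E\sqcap E'$ has the resolutions of $E$ and those of $E'$.
- $\sqcap xE(x)$ has the resolutions of all $E(c)$.

**Lemma 5.1** *Let $\Gamma$ be a finite set of sentences and $E$ a sentence, none containing $B$.*

*(i) If $\Gamma\nvdash E$, then $\Gamma,\Delta\nvdash A$ for some resolution $(\Delta;A)$ of $E$.*

*(ii) If $\Gamma\nvdash A$ and $(\Delta;A)$ is a resolution of a member of $\Gamma$, then $\Gamma\nvdash E'$ for some $E'$ in $\Delta$.*

**Proof.** For (i), use induction on $E$ and the introduction rules, taking a new constant at $\sqcap x$. At $\$$ take $A=B$: a derivation of $B$ would yield one of $\$$ by substitution. For (ii), use the elimination rules. □

A **task** is the root copy of $F$ or a thread of a reached positive recurrence. A **resource** is a thread of a reached negative recurrence. The environment resolves tasks, and the machine resolves resources, by making the choices that determine a resolution $(\Delta;A)$.

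The **children** of a resolved task or resource are the threads of the recurrences in front of the members of $\Delta$. Such a task or resource is true iff its head is true or some child is false. An unresolved resource is true.

### 5.2 The counterstrategy

In the game for a closed atom $A$, only $\top$ has legal moves, and it may play any numbers at any time. It wins iff the set of numbers played belongs to a family $\mathcal S_A$, to be specified later. Such games are static, since a delay does not change this set. As the base of $\$$ we take the game for $B$.

The environment resolves $F$ to some $(\Delta_0;A_0)$ with $\Delta_0\nvdash A_0$. In round $t$ it does two things.

1. In each reached positive recurrence of a sentence $E$, it plays the first $t$ resolutions of $E$, if it has not yet done so. The $l$th resolution is played in the threads extending $0^l1$.
2. It divides the heads of resolved resources into boxes of depth at least $t$, each with a common history. In each box it plays a number that it has not played before.

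For $\succ\!\!-$, it uses conjunct $l$ in step 1, and in both steps it acts on the individual copies whose coordinates are at most $t$.

The set of numbers eventually played in the head of a resolved resource is its **fingerprint**. Any two resources are eventually separated by step 2, so they have different fingerprints.

### 5.3 The counterinterpretation

Fix the resulting run. We define tasks $g_0,g_1,\dots$, where $g_m$ is resolved to $(\Delta_m;A_m)$ and
$$\Gamma_m:=\Delta_0\cup\dots\cup\Delta_m\nvdash A_m.$$
Let $g_0$ be the root.

Given $g_m$, consider the set played by the machine in its head. If this is not the fingerprint of a resource with head $A_m$, stop. Otherwise call that resource $r_m$. If $r_m$ is not a child of one of $g_0,\dots,g_m$, stop.

In the remaining case, the sentence of $r_m$ belongs to $\Gamma_m$. Lemma 5.1(ii), followed by (i), gives a premise of $r_m$ and a resolution of that premise that preserves unprovability. Let $g_{m+1}$ be a child of $r_m$ in which the environment played this resolution.

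Let $\mathcal S_A$ consist of the fingerprints of all resources with head $A$ other than the $r_m$. Then the head of every $g_m$ is false.

We show that every $g_m$ is false, by induction on the size of its occurrence in $F$. It suffices to show that each child $r$ of $g_m$ is true. This is clear if $r$ is unresolved or is not among the $r_s$.

Suppose $r=r_s$. The construction did not stop at $r_s$: if it had, then $m\le s$, and $r_s$ would be a child of one of $g_0,\dots,g_s$ after all. So $g_{s+1}$ exists and is a child of $r$. Its occurrence lies properly inside that of $g_m$, so it is false. Hence $r$ is true.

Thus $g_0$ is false, and $F$ is not valid by Lemma 4.1. This proves Theorem 3.1(a).

## 6 Plans

To describe winning strategies, we separate choices from routine copying. A **plan** is an algorithm that works in rounds, with at most one move by the environment between rounds. It inspects the choices made so far and has two kinds of actions.

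- It may make a choice that belongs to the machine.
- It may **discharge** a reached positive copy of a sentence $E$ in which it has not moved. To do so it **cites** reached negative copies of $!E_1,\dots,!E_m$ such that $E_1,\dots,E_m\vdash E$ in **INT**.

A plan makes no moves of its own inside discharged or cited copies. In each round it takes finitely many actions, each on a box. The addresses of the cited copies must be computable from the address of the discharged copy.

**Lemma 6.1** *For every plan there is an EPM that makes the plan's choices and ensures, under every interpretation, that a discharged copy is true whenever the copies it cites are true.*

**Proof.** For a discharged copy $p$ and an index $l\le m$, let $c(p,l)$ be the bitstring consisting of a self-delimiting name for $l$ and the occurrence of $p$, followed by the interleaved address of $p$. If the address is empty, pad with zeros. In the $l$th cited copy, reserve the threads $\langle c(p,l),v\rangle$, where $v$ is arbitrary and the brackets denote interleaving. Different pairs $(p,l)$ reserve disjoint sets.

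By soundness, an HPM uniformly wins $!E_1\to\dots\to{!E_m}\to E$. Simulate it between $p$ and the reserved threads, letting $\langle c(p,l),v\rangle$ represent thread $v$ of $!E_l$. In each round, show every simulation the environment's moves that it has not yet seen, and advance it by one step. This gives the required implication between truth values.

It remains to perform a round by finitely many legal moves. Take $d$ exceeding the lengths of all bitstrings used so far. By induction on rounds, we can compute $d'\ge d$ such that the depth-$d'$ box of $p$ determines both the simulated step and the first $d$ bits of the cited addresses.

A move intended for $p$ is made on this box. A move intended for reserved threads is made in all copies agreeing with the cited address on $d$ bits, and there in all threads $\langle c,v\rangle$ such that $v$ is as the simulation specifies and $c$ begins with the code of $l$ and of the box. Different boxes affect disjoint sets. Every affected thread has the same history as a thread for which the move was intended. So the moves are legal, and the simulations do not interfere. □

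**Lemma 6.2** *Let $\bigsqcup_i$ be a finite choice disjunction or a choice existential quantifier. Then*
$$!\sqcap\vec v\,\Big(!E\to\bigsqcup_iB_i\Big)\ \to\ !\sqcap\vec v\,\Big(!E\to\bigsqcup_i{!B_i}\Big)$$
*is uniformly valid, also when $\vec v$ or the premise $!E$ is absent.*

**Proof.** Affine logic derives this from $!\bigsqcup_iB_i\to\bigsqcup_i{!B_i}$. To win the latter, wait for a move $w.i$, choose $i$, and copy between the threads $wv$ and $v$, for all $v$. □

**Example 6.3** Formula (1) is uniformly valid. By Lemma 6.2, we may assume that the hypotheses deliver $!P(x)\sqcup{!Q}$ and $!A\sqcup{!B}$.

The plan queries the first hypothesis for $x=1,2,\dots$ in separate boxes. In all threads of the second hypothesis, it discharges each requested $P(n)$ once $!P(n)$ has been delivered. This continues until one of the following happens.

- If $!Q$ is delivered, it chooses and discharges $Q$.
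- If some thread delivers $!A$, it chooses $\sqcap xP(x)\supset A$ and discharges $A$ from that thread. It discharges all remaining requests from the new hypothesis $!\sqcap xP(x)$. The case of $!B$ is symmetric.

In either event, the conclusion is true if the hypotheses are. If neither event occurs and the first hypothesis is true, then all requests are discharged from true copies. The second hypothesis is then false.

## 7 Main lemma

A **ladder** consists of finite relational vocabularies $L_0\subset\dots\subset L_k$ without equality, with $k\ge1$, and sentences
$$\alpha_j=\forall\vec v\,\exists\vec n\,\chi_j\qquad(0\le j\le k),$$
where $\chi_j$ is a quantifier-free $L_j$-formula. A binary symbol $\varepsilon\in L_0$ and unary symbols $X_j\in L_j\setminus L_{j-1}$ are designated. The length of $\vec v$ is at least every arity. All structures have domain $\mathbb N$.

A set $X\subseteq\mathbb N$ is **approximable** in a structure if, for every finite $D$, there is $y$ with $X\cap D=\{n\in D:\varepsilon(n,y)\}$. An $L_j$-structure is **good** if it satisfies $\alpha_j$ and, when $j<k$, has for every approximable $X$ a good $L_{j+1}$-expansion in which $X_{j+1}=X$.

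**Lemma 7.1** *From a ladder and a wild signature one can effectively construct a sentence of that signature which is:*

*(a) uniformly valid if there is no good $L_0$-structure;*

*(b) not valid if there is a good $L_0$-structure in which all sets are approximable.*

### 7.1 The lemma implies the theorem

Write $\neg\varphi$ as $\forall X_1\exists Y_1\dots\forall X_k\exists Y_k\,\theta$, with $\theta$ arithmetical. Let $L_0$ contain $\varepsilon$, a symbol $\approx$, and the relational vocabulary of arithmetic. Let $L_j$ add $X_j$ and $Y_j$. Impose the following first-order conditions.

- At each level, $\approx$ is a congruence for the symbols of that level.
- At level $0$, the arithmetic quotient is the nonnegative part of a discretely ordered ring. There is an $\varepsilon$-empty element, and any $\approx$-class can be adjoined to the $\varepsilon$-members of any element.
- At level $1$, the set $X_1$ satisfies the induction axiom.
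- At level $k$, $\theta$ holds.

Adding symbols for subformulas at the appropriate levels puts these conditions into the form $\alpha_j$.

If $\varphi$ is false, the standard model is good, with $\approx$ the identity and $\varepsilon$ coding the finite sets. All sets are approximable in it.

Conversely, in a good $L_0$-structure every $\approx$-invariant set is approximable, and hence satisfies induction. So the quotient is the standard model, and goodness implies $\neg\varphi$. Thus Lemma 7.1 yields Theorem 3.1(b).

We now prove the lemma with a sentence $G_0$ of the full positive language. Section 8 removes the unwanted operators. If some $\chi_j$ is propositionally unsatisfiable, there is no good $L_0$-structure, and any provable sentence will do. We exclude this case.

### 7.2 The sentence

For each $Z\in L_k$ take two letters $Z^+$ and $Z^-$. Their atoms are **literals**, and represent $Z$ and its negation. Take also nullary letters $S,T$, binary letters $R_j^\pm$, and atoms $A_j^i,B_j^i$.

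The index $i$ has two readings. In the **binary reading**, $i\in\{1,2\}$, these atoms are nullary, and $\bigsqcup_i$ is a disjunction. In the **infinite reading**, $i$ is the argument of unary letters $A_j,B_j$, and $\bigsqcup_i$ is a quantifier. The proof covers both readings.

For $1\le j\le k$, define the **pieces** $P_j^\pm(n,z)=R_j^\pm(n,z)\supset S$, and put
$$K_j(y)=\sqcap n\sqcap z\Big(\big(\varepsilon^+(n,y)\supset P_j^+(n,z)\big)\sqcap\big(\varepsilon^-(n,y)\supset P_j^-(n,z)\big)\Big).$$

For $0\le j\le k$, let $W_j$ be the $\sqcup$-disjunction of the following **options**:

- (W1) $T$;
- (W2) $\sqcup\vec x\,(Z^+(\vec x)\sqcap Z^-(\vec x))$, for each $Z\in L_j$;
- (W3) $\sqcup n\,(X_j^\mp(n)\sqcap\sqcap zP_j^\pm(n,z))$, for each sign, if $j\ge1$;
- (W4) $\bigsqcup_i(T\supset B_j^i)$;
- (W5) $\sqcup y\bigsqcup_i(T\supset K_{j+1}(y)\supset A_{j+1}^i)$, if $j<k$.

Choosing (W3) with the value $n$ is called making the **objection** $(n,\pm)$.

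A **$j$-diagram** $\delta$ is a list containing one of the two literals for each $L_j$-atom in the variables $\vec v,\vec n$, such that the corresponding truth assignment satisfies $\chi_j$. If $j<k$, the list also contains both pieces $P_{j+1}^\pm(v_1,v_2)$. We write $\delta\supset E$ for the iterated implication from the members of $\delta$ to $E$. With $\delta$ ranging over the $j$-diagrams, define

$$H_j=\sqcap\vec v\,\Big(\big(\sqcap_\delta\sqcap\vec n\,(\delta\supset W_j)\big)\supset\bigsqcup_iB_j^i\Big),$$

$$G_k=H_k\supset W_k,\qquad G_j=H_j\supset\Theta_{j+1}\supset W_j\quad(j<k),\qquad\Theta_j=G_j\supset\bigsqcup_iA_j^i.$$

A copy of $H_j$ or $\Theta_j$ is **answered** when the environment chooses $i$ in its consequent.

Informally, $H_j$ makes the environment disclose a structure bit by bit. Through objections, the machine insists on a particular value of $X_j$. The formula $K_j(y)$ allows it to make good its objections after an answer, provided that they all agree with $y$.

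### 7.3 The machine's plan

In $G_0$, replace $A_j^i$ and $B_j^i$ by $!A_j^i$ and $!B_j^i$ in the consequents of $\Theta_j$ and $H_j$. Also put $!$ before the final $W_j$ of each $G_j$. By Lemma 6.2 and the principle $!E\to E$, it suffices to win the modified sentence. We keep the same names for its parts in this subsection and the next.

**Scopes and agents.** A **scope of level $j$** is a copy of $G_j$. Its **hypotheses** are $!H_j$ and, if $j<k$, $!\Theta_{j+1}$. Its **agents** are copies of $W_j$, named by nonempty finite sequences of threads.

The **root agent** $(u_0)$ is thread $u_0$ of the final $!W_j$. To an agent $\sigma=(u_0,\dots,u_d)$, of depth $d$, assign the copy $H(\sigma)$ in thread $0^d1\langle u_0,\dots,u_d\rangle$ of $!H_j$. Here the brackets denote a computable homeomorphism onto the space of threads. In round $d$ the plan chooses in $H(\sigma)$ the $d$th tuple $\vec v$, in a fixed enumeration of all tuples.

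The copy of $W_j$ in thread $u$ of the premise of $H(\sigma)$ is the **child** $(\sigma,u)$. Once the environment chooses $\delta$ and $\vec n$ there, the members of $\delta$, each under $!$, become **facts** of this child and its descendants. An agent is **awake** when it and its ancestors are reached.

Using another computable homeomorphism, name the threads of $!\Theta_{j+1}$ as $\Theta(b,X)$. Here $b=(u_0,u_1,\dots)$ is an infinite branch of agents and $X\subseteq\mathbb N$. The threads of the premise of $\Theta(b,X)$ are its **inner scopes**, and the facts along $b$ are their **outer facts**. These scopes become **frozen** when $\Theta(b,X)$ is answered.

**Ripeness.** In each round $t$, an answered copy $\Theta(b,X)$ that is not yet ripe is tested. We look for $d,y\le t$ such that the agent $\sigma$ of depth $d$ on $b$ is awake and has among its facts:

- every outer fact cited in the inner scopes;
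- the literal $\varepsilon^\pm(n,y)$, for every objection $(n,\pm)$ made by an agent of those scopes.

At the first success, the least such pair is fixed. From then on the copy is **ripe for $\sigma$ with parameter $y$**.

**The rules.** An agent is **free** until it commits or is released. In round $t$, the plan visits the agents of depth at most $t$, in order of increasing depth. It considers only outer facts of depth at most $t$. An awake free agent $\sigma$, in an unfrozen scope of level $j$, **commits** by the first applicable rule below. Ties are broken in a fixed order.

- **(R1)** Two opposite literals occur among its facts and the outer facts. It chooses (W2) and discharges the conjunction by citing them.
- **(R2)** The scope is an inner scope of $\Theta(b,X)$, and $\sigma$ has a fact $X_j^\mp(n)$, where $\pm$ is $+$ if $n\in X$ and $-$ otherwise. It makes the objection $(n,\pm)$. If the environment asks for the literal, it is discharged from that fact. If the environment asks for a piece, that copy is a **request**. While the scope is unfrozen, a request is discharged as soon as the piece appears among the outer facts.
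- **(R3)** $H(\sigma)$ is answered with $i$. The agent chooses (W4) with $i$, discharges $B_j^i$ by citing the answer, and releases its free children.
- **(R4)** Some copy of $\Theta_{j+1}$ is ripe for $\sigma$. Take the least parameter $y$, then the lexicographically least such copy, and let $i$ be its answer. The agent chooses (W5) with $y,i$, and discharges $A_{j+1}^i$ by citing that answer. In every copy now ripe for $\sigma$ with parameter $y$, it releases the free root agents of the inner scopes. All pending and future requests of those scopes are discharged by citing $\sigma$'s hypothesis $!K_{j+1}(y)$ and its fact $\varepsilon^\pm(n,y)$.

An agent **released** by $\sigma$, once reached, chooses (W1) and discharges $T$ by citing $\sigma$'s hypothesis $!T$.

Freezing stops only new commitments and new citations of outer facts in the frozen scope. All other actions continue. A copy is ripe for at most one agent, so the instructions never conflict.

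This is a plan. By induction on $t$, each action in round $t$ depends on finitely many bits. Whenever a test quantifies over copies, it therefore ranges over finitely many boxes. In (R4), the address of the least copy is obtained from that of $\sigma$ by filling the remaining coordinates with eventually zero strings, determined by finitely many bits. Hence it is computable from the address of $\sigma$.

### 7.4 Why the plan succeeds

Fix an interpretation and a run of the machine supplied by Lemma 6.1. Call a scope **sound** if its hypotheses are true, every outer fact cited in it is true, and every request in it is discharged from true copies.

**Claim 7.2** *In a sound scope, every committed agent whose facts are true is true.*

**Proof.** We use induction on the round of commitment, for all scopes together. The cases (R1) and (R2) follow from the definition of a sound scope.

For (R3), we may assume that the agent's hypothesis $!T$ is true. Each reached child with true facts either committed in an earlier round or was released. It is true in either case. Hence the premise of $H(\sigma)$ is true. Since $H(\sigma)$ is true, so is its answer, and therefore so is $\sigma$.

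For (R4), we may assume that $!T$ and $!K_{j+1}(y)$ are true. Consider an inner scope of the cited copy. If one of its hypotheses is false, the scope is true. Otherwise it is sound, by ripeness and the treatment of requests in (R4). Each of its root agents either committed before the freezing or was released by $\sigma$, and so is true. Thus the premise of the cited copy is true. It follows that its answer is true, and hence so is $\sigma$. □

**Claim 7.3** *Suppose a sound scope of level $j$ is never frozen and has a false root agent. If $j\ge1$, suppose that it is an inner scope of $\Theta(b,X)$, and that the literals along $b$ are exactly those true in an $L_{j-1}$-structure $M$. Then there is a good $L_j$-structure. For $j\ge1$, it can be taken to expand $M$, with $X_j=X$.*

**Proof.** We use downward induction on $j$. The false root agent is never released, because the scope is never frozen. By Claim 7.2 it stays free.

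Suppose an awake agent $\sigma$ has true facts and stays free. By (R3), $H(\sigma)$ is never answered. Since $H(\sigma)$ is true, its premise is false. So some reached child has true facts and is false. That child is never released, and by Claim 7.2 it stays free as well.

We obtain an infinite branch $b'$ of awake agents with true facts, all staying free. Every tuple $\vec v$ is treated along $b'$. Since (R1) never applies, the literals along $b'$ define an $L_j$-structure $M'$, which expands $M$ if $j\ge1$. It satisfies $\alpha_j$ by the definition of diagrams. If $j\ge1$, then $X_j=X$ in $M'$, since (R2) never applies.

Now let $j<k$, and let $X'$ be approximable in $M'$. Suppose $\Theta(b',X')$ were answered. The outer facts cited in its inner scopes would then have bounded depth. The objections made there would concern finitely many $n$, and would all agree with $X'$. By approximability, the copy would become ripe for an agent on $b'$, which would commit. This is impossible.

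So $\Theta(b',X')$ is true and unanswered. Hence one of its inner scopes has true hypotheses and a false root agent. That scope is never frozen. It is sound, because all facts along $b'$ are true and every piece of level $j+1$ occurs among them. The induction hypothesis gives a good expansion of $M'$ with $X_{j+1}=X'$. Thus $M'$ is good. □

If the machine loses, then the scope of level $0$ is sound and has a false root agent. Claim 7.3 then gives a good $L_0$-structure. This proves clause (a) for $G_0$.

### 7.5 The counterstrategy

We return to the unmodified $G_0$. Let $M_0$ be a good $L_0$-structure in which all sets are approximable.

Interpret the literals, $S$ and the $R_j^\pm$ as elementary games, with $S$ false. Pieces then have no moves, and their truth values can be set at will. Interpret
$$T\ \text{ as }\ T_1\sqcup T_2,\qquad A_j^i\ \text{ as }\ \sqcup t\,a_j^i(t),\qquad B_j^i\ \text{ as }\ \sqcup t\,b_j^i(t),$$
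with $T_1,T_2,a_j^i,b_j^i$ elementary. We call $i$ a **letter**, and an atom $a_j^i(t)$ or $b_j^i(t)$ a **token**. Whenever the environment answers, it chooses a letter together with a value $t$ not yet mentioned by either player.

Let the threads of $!G_j$ code the interpretations of the symbols in $L_j\setminus L_{j-1}$, with one bit for each atomic fact. The **world** of a copy of $H_j$, $\Theta_{j+1}$ or $W_j$ is the list of threads of $!G_1,\dots,!G_j$ in its address. It determines an $L_j$-expansion of $M_0$, with which we identify it.

A copy of $W_j$ is **complete** when the machine has chosen an option and resolved all of its initial $\sqcup$-operators. In (W1) it must also have chosen $T_1$ or $T_2$, and in (W4) and (W5) a token. The token of a complete copy $p$ is **admissible** if the environment has given it as the answer in some copy having the same world as $p$. Since answers are fresh, admissibility is settled when $p$ becomes complete.

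Every complete copy receives a **mark**:

- $1$ or $2$, if it ends in $T_1$ or $T_2$, respectively;
- $(n,\pm)$, if it makes that objection and $X_j^\mp(n)$ holds in its world;
- the mark of its token, if it has an admissible one;
- $0$ in all other cases.

The marks $0,1,2$ are called **numeric**. Tokens receive their marks when they are issued.

As long as the final copy of $W_0$ in $G_0$ is incomplete, the environment performs the following routines in each round $s$.

**Routine 1.** Resolve every newly reached hypothesis $T$ of an option (W4) or (W5), in all threads. Choose $T_1$ if the option's letter is $1$, and $T_2$ otherwise.

**Routine 2.** Consider each copy of $H_j$ in which $\vec v$ is chosen and whose premise is still unresolved. Search the first $s$ tuples for the least $\vec n$ satisfying $\chi_j$ in its world. If there is one, choose it and the diagram true in that world, in all threads of the premise. **Record** the copy of $W_j$ in thread $000\dots$.

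**Routine 3.** Answer each unanswered copy of $H_j$ whose recorded copy is complete. The token inherits the mark of the recorded copy.

**Routine 4.** For each unanswered copy of $\Theta_j$, inspect the final copies of $W_j$ in the threads of its premise.

- If one has a numeric mark, record it and answer. The token inherits that mark.
- Otherwise, if two have marks $(n,+)$ and $(n,-)$, record both and answer. The token has mark $0$.

The letter of an answer is $2$ if the token's mark is $1$, and is $1$ otherwise.

Each test depends on finitely many bits. The environment acts on boxes, using a separate token for each, and takes the boxes deep enough for the following to hold. Within a box, the chosen diagram and the recorded threads are the same, and corresponding recorded copies have the same choices and marks.

By induction on the time at which tokens are issued, we have:
$$\text{if a copy of }W_j\text{ has mark }(n,\pm),\text{ then }X_j^\mp(n)\text{ holds in its world.}\tag{2}$$

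Call the play **short** if the final $W_0$ never becomes complete, and **long** otherwise.

### 7.6 Constructing a counterinterpretation when the play is short

Make all literals, pieces and tokens true, as well as $T_1$ and $T_2$. All hypotheses $T$ and $K_j(y)$ are then true, so every reached copy of $W_j$ that stays incomplete is false.

We show by downward induction on $j$ that all copies of $H_j$ and $\Theta_{j+1}$ in good worlds are true. Answered copies are true, and so are copies of $H_j$ in which $\vec v$ is never chosen.

In any other copy of $H_j$ in a good world, Routine 2 eventually succeeds, because $\alpha_j$ holds. The recorded copy stays incomplete, by Routine 3. So the premise is false, and the copy of $H_j$ is true.

Consider an unanswered copy of $\Theta_{j+1}$ in a good world. Let $X$ be the set of all $n$ such that some final copy of $W_{j+1}$ in its premise gets mark $(n,+)$. Take a thread coding a good expansion with $X_{j+1}=X$. The hypotheses in this thread are true by induction.

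Suppose its final $W_{j+1}$ became complete. Its mark cannot be numeric, by Routine 4. It cannot be $(n,+)$, since (2) would give $n\notin X$. If it were $(n,-)$, then (2) would give $n\in X$, so both signs would occur and Routine 4 would answer. Hence this $W_{j+1}$ stays incomplete. The premise is false, and the copy of $\Theta_{j+1}$ is true.

As $M_0$ is good, the hypotheses of $G_0$ are true. Its final $W_0$ is false, so the machine loses.

### 7.7 Constructing a counterinterpretation when the play is long

At the moment when the final $W_0$ becomes complete, call it $p_0$, and construct the following **chain**.

If $p_m$ has an admissible token, take a copy $c_m$ in the same world that was answered with it. Let $p_{m+1}$ be the copy recorded for $c_m$. If two copies were recorded, with marks $(n,+)$ and $(n,-)$, then $p_m$ uses (W5) with some value $y$. In that case select the one for whose sign
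$$\varepsilon^\pm(n,y)\ \text{ is false in }M_0.\tag{3}$$

Successive tokens were issued at earlier and earlier times. So the chain ends at a copy $p$ of some $W_\ell$ that has no admissible token. The worlds on the chain are initial segments of the world of $p$. Expand the latter arbitrarily to an $L_k$-structure $M^*$.

Interpret the literals according to $M^*$. Make the tokens of the copies on the chain false, including that of $p$ if it has one. Make all other tokens, all pieces and $T_1,T_2$ true, subject to the following provisions.

1. If $p$ ends in $T_i$, make $T_i$ false.
2. If $p$ uses (W2), or uses (W3) and has mark $0$, the environment chooses a false literal in it.
3. If $p$ has mark $(n,\pm)$, the environment chooses in it the piece $P_\ell^\pm(n,z)$, with $z$ not yet mentioned. Make this piece false.

The environment makes the same moves in all complete copies of $W_\ell$ that have the same choices as $p$. From now on it continues Routine 1. It also answers, with fresh tokens, all unanswered copies of the $\Theta_j$, and all unanswered copies of the $H_j$ in which $\vec v$ is chosen.

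**Claim 7.4** *Every $p_m$ is false, as is every copy of the same $W_j$ that had the same choices when the chain was constructed.*

**Proof.** If the option is (W1), (W2) or (W3), then $p_m=p$, and provisions 1–3 apply. Otherwise the token is false, and it suffices to check that the hypotheses $T$ and $K_j(y)$ of the option are true.

A hypothesis $T$ could fail only under provision 1. In that case the mark $i$ is inherited along the entire chain. So every letter on the chain is $3-i$, and Routine 1 chose the true atom $T_{3-i}$.

A hypothesis $K_j(y)$ could fail only under provision 3, with $j=\ell$. The chain passes from level $\ell-1$ to level $\ell$ exactly once, and this is its only use of an option containing $K_\ell$. After this passage all marks equal $(n,\pm)$. So the passage went through a pair of recorded copies, and (3) holds. The only false piece therefore has a false premise in $K_\ell(y)$, and $K_\ell(y)$ is true in every thread. □

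**Claim 7.5** *For $j\le\ell$, every copy of $H_j$ or $\Theta_{j+1}$ whose world is an initial segment of the world of $p$ is true.*

**Proof.** We use downward induction on $j$. A copy of $H_j$ with no $\vec v$ chosen is true. Any other copy $c$ is answered, and we may assume that its token is false.

This token cannot be an inadmissible token of $p$, for then $c$ would have the world of $p$ and would make it admissible. So it is the token of some $c_m$. Thus $c$ lies in the same box as $c_m$ and has the same world. Its recorded copy corresponding to $p_{m+1}$ has the same choices as $p_{m+1}$, and is false by Claim 7.4.

The hypotheses in that recorded thread are true. If $c$ is a copy of $H_j$, they are literals true in $M^*$ and pieces whose arguments were mentioned before $z$ was chosen. If $c$ is a copy of $\Theta_{j+1}$, they are true by the induction hypothesis. Hence the premise of $c$ is false, and $c$ is true. □

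The hypotheses of $G_0$ are therefore true, while $p_0$ is false. The machine loses long plays as well as short ones. By Lemma 4.1, clause (b) holds for $G_0$.

## 8 From $G_0$ to the wild signatures

It remains to express $G_0$ in $\{\supset,\sqcup,\sqcap x\}$ and in $\{\supset,\sqcup x\}$. Take new nullary letters $V_0,\dots,V_k$. Let $G'$ result from replacing each $W_j$ in $G_0$ by $V_j$, and put
$$F=(W_0\supset V_0)\supset\dots\supset(W_k\supset V_k)\supset G'.$$

All occurrences of the $W_j$ in $G_0$ are positive, so **INT** proves $G_0\supset F$. Thus $F$ is uniformly valid if $G_0$ is. Conversely, interpreting each $V_j$ as $W_j$ shows that $G_0$ is valid if $F$ is. So $F$ satisfies both clauses of Lemma 7.1, and by soundness so does every intuitionistically equivalent sentence.

Split each $W_j\supset V_j$ into its options, turning their initial existential quantifiers into universal ones. Then eliminate conjunctions by distribution and currying. The only disjunctive operators that remain are the $\bigsqcup_i$ in the consequents of the $H_j$ and $\Theta_j$. In the binary reading, we have obtained a sentence of $\{\supset,\sqcup,\sqcap x\}$.

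In the infinite reading, every block of universal quantifiers now has the form $\sqcap\vec x\,E$, where
$$E=E_1\supset\dots\supset E_m\supset C$$
and $C$ is one of the sentences $S$, $V_j$, $\sqcup i\,B_j(i)$. For such an $E$, **INT** proves that $E$ is equivalent to $(E\supset C)\supset C$. Hence $\sqcap xE$ is equivalent to
$$\big(\sqcup x\,(E\supset C)\big)\supset C,$$
which again ends in $C$. Eliminating the universal quantifiers one at a time, from the inside out, gives a sentence of $\{\supset,\sqcup x\}$.

Every wild signature contains one of these two signatures. This proves Lemma 7.1, and with it Theorem 3.1. □

## References

[1] J.-Y. Girard. Linear logic. *Theoretical Computer Science* 50 (1987), 1–102.

[2] G. Japaridze. Introduction to computability logic. *Annals of Pure and Applied Logic* 123 (2003), 1–99.

[3] G. Japaridze. The logic of interactive Turing reduction. *Journal of Symbolic Logic* 72 (2007), 243–276. arXiv:cs/0512100.

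[4] G. Japaridze. Intuitionistic computability logic. *Acta Cybernetica* 18 (2007), 77–113.

[5] G. Japaridze. The intuitionistic fragment of computability logic at the propositional level. *Annals of Pure and Applied Logic* 147 (2007), 187–227.

[6] G. Japaridze. In the beginning was game semantics. In *Games: Unifying Logic, Language, and Philosophy*, Springer, 2009. arXiv:cs/0507045.

[7] G. Japaridze. A new face of the branching recurrence of computability logic. *Applied Mathematics Letters* 25 (2012), 1585–1589.

[8] G. Japaridze. The taming of recurrences in computability logic through cirquent calculus, Part II. *Archive for Mathematical Logic* 52 (2013), 213–259.

[9] G. Japaridze. Computability logic: Giving Caesar what belongs to Caesar. arXiv:1902.05172 (2019).

[10] I. Mezhirov and N. Vereshchagin. On abstract resource semantics and computability logic. *Journal of Computer and System Sciences* 76 (2010), 356–372.

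[11] V. E. Plisko. The nonarithmeticity of the class of realizable predicate formulas. *Mathematics of the USSR-Izvestiya* 11 (1977), 453–471.

[12] C. Spector. Provably recursive functionals of analysis. In *Recursive Function Theory*, Proceedings of Symposia in Pure Mathematics 5, American Mathematical Society, 1962, 1–27.
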